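# Aubry–Mather theory up to the light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every class A spacetime, each maximal invariant measure with rotation vector in the interior of the stable time cone stays away from the light cones. Consequently there are at least $b_1(M)$ uniformly timelike maximal ergodic measures, and the time separation is Lipschitz, at large distances, on strict subcones. Suhr proved these statements assuming a continuous family of timelike loops and left the general case open. Our estimates are explicit, and they yield a sharp logarithmic lower bound for the stable time separation near the boundary of the cone. We also prove a graph theorem that is uniform up to the light cone, and show that the Hölder exponent $1/2$ in the Lorentzian graph theorem is optimal.

## 1. Introduction

### 1.1 Setting

Throughout, $(M,g)$ is a smooth *class A spacetime*. This is a closed, connected, time-oriented Lorentzian manifold in which every point lies on a timelike loop, and whose Abelian cover $\overline M$ is globally hyperbolic. "Causal" and "timelike" include "future-pointing". We write $|v|_g=\sqrt{-g(v,v)}$, $L$ for Lorentzian length, and $d$ for the time separation of $\overline M$. The symbol $\operatorname{dist}$ refers to fixed Riemannian metrics on $M$ and $TM$, and $\mathrm{pr}:TM\to M$ is the projection.

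Let $H=H_1(M,\mathbb R)$ and $b=\dim H$, and fix a norm on $H$. Integrating fixed closed forms representing a basis of $H^*$ assigns a class $[\gamma]\in H$ to each curve. If a lift of $\gamma$ runs from $x$ to $y$, we write $y-x=[\gamma]$.

The *stable time cone* $\mathfrak T\subset H$ is the closed cone generated by classes of causal loops. For $h\in\mathfrak T$, let $\delta(h)$ be the distance from $h$ to $\partial\mathfrak T$, and put $\mathfrak T_\varepsilon=\{h\in\mathfrak T:\delta(h)\ge\varepsilon\|h\|\}$.

A closed spacetime in which every point lies on a timelike loop is of class A if and only if some closed one-form $\omega$ is positive on all causal vectors [S2, Theorem 11]. Fix such a form and set
$$\mathcal P=\{v\text{ causal}:\omega(v)=1\},\qquad \sigma(v)=|v|_g\quad(v\in\mathcal P).$$
Reparametrized geodesics (*pregeodesics*) $\gamma_v$ with $\omega(\dot\gamma_v)=1$ define a complete flow on the compact disc bundle $\mathcal P$. This is a time change of the flow used in [S1]. The time change identifies finite invariant measures and preserves the notions below.

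A finite invariant measure $\mu$ has average length $\mathfrak L(\mu)=\int\sigma\,d\mu$. Its rotation vector $\rho(\mu)\in\mathfrak T$ is defined by $\langle[\beta],\rho(\mu)\rangle=\int\beta\,d\mu$ for closed one-forms $\beta$. The *stable time separation* is
$$\mathfrak l(h)=\max\{\mathfrak L(\mu):\rho(\mu)=h\},\qquad h\in\mathfrak T .$$
Measures attaining this maximum are *maximal*. A measure is *uniformly timelike* if $\sigma>0$ on its compact support. On the dual cone $\mathfrak T^*$ put $\mathfrak l^*(\alpha)=\inf\{\alpha(h):\mathfrak l(h)=1\}$.

### 1.2 Previous results

For general class A spacetimes, Suhr [S1] proved the following.

* There are at least $b$ maximal ergodic measures (Theorem 2.10). At least **one** maximal ergodic measure is uniformly timelike (Corollary 2.22). Section 2.5 there asks how many uniformly timelike ones must exist.
* One has $|d(x,y)-\mathfrak l(y-x)|\le C(\varepsilon)$ for $y-x\in\mathfrak T_\varepsilon$, with an unspecified constant (Theorem 2.2).
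* Mather's graph theorem holds with Hölder exponent $1/2$, and with unspecified Lipschitz constants away from the light cones (Theorems 2.23–2.25).

The strongest subsequent results I know are in [S3]. They concern *class $A_1$*, which additionally requires a continuous proper family of timelike loops whose base points form a surjective submersion onto $M$. For this class, Suhr obtains:

* $b$ uniformly timelike maximal ergodic measures (Proposition 3.7);
* infinitely many if $\mathfrak l$ vanishes at a nonzero point (Corollary 3.8);
* Lipschitz continuity of $d$ for large $y-x\in\mathfrak T_\varepsilon$ (Theorem 4.3).

He notes that for general class A spacetimes, no argument is known that confines a maximal measure with rotation vector in $\mathfrak T^\circ$ to the timelike vectors.

Class $A_1$ contains the class A two-tori, studied further in [JC], but it is a strong topological restriction. The base point map is a fibration with compact fibres, so the nontrivial class of the loops centralizes a finite-index subgroup of $\pi_1(M)$. Thus a closed fibred hyperbolic three-manifold has no class $A_1$ metric, although every mapping torus has class A metrics [S2].

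Finally, the exponent $1/2$ is optimal in the related problem of optimal transport along finite null segments [S4]. That example does not give invariant measures on a closed spacetime.

### 1.3 New results

The constants $c,C>0$ depend only on $(M,g)$ and the choices above, and may change from line to line. For $h\in\mathfrak T^\circ$ put
$$S(h)=\mathfrak l(h)/\delta(h).$$
We will see that $c\le S(h)\le C\|h\|/\delta(h)$. Theorems A–D hold for **every** class A spacetime.

**Theorem A (timelike measures).**

1. Every maximal measure with rotation vector $h\in\mathfrak T^\circ$ is supported in $\{\sigma\ge e^{-CS(h)}\}$.
2. There are $b$ uniformly timelike maximal ergodic probability measures whose rotation vectors form a basis of $H$.
3. If there are only finitely many uniformly timelike maximal ergodic probability measures, then $\mathfrak T$ is polyhedral, and $\mathfrak l$ is piecewise linear and positive on $\mathfrak T\setminus\{0\}$.

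The Hedlund examples of [S1] show that the number $b$ cannot be increased in general.

**Theorem B (time separation).** There is $k_0\in\mathfrak T^\circ$ such that the following hold for $x,y\in\overline M$ and $h=y-x$.

1. If $y\in J^+(x)$, then $d(x,y)\le\mathfrak l(h+k_0)$. If $h-k_0\in\mathfrak T$, then $d(x,y)\ge\mathfrak l(h-k_0)$.
2. If $h\in\mathfrak T$ and $\delta(h)\ge C$, then $|d(x,y)-\mathfrak l(h)|\le CS(h)$, and $\sigma\ge e^{-CS(h)}$ along every maximizer from $x$ to $y$.
3. For $0<\varepsilon\le1$, the function $d$ is $e^{C/\varepsilon}$-Lipschitz on $\{(x,y):h\in\mathfrak T_\varepsilon,\ \|h\|\ge C/\varepsilon\}$.

**Theorem C (boundary behaviour).** For $h\in\mathfrak T^\circ$, and for $\alpha\in\mathfrak T^*$ with $\|\alpha\|=1$,
$$\mathfrak l(h)\ge c\,\delta(h)\log\Big(1+\frac{\|h\|}{\delta(h)}\Big),\qquad 
\mathfrak l^*(\alpha)\le\frac{C}{\log(1+1/\delta^*(\alpha))},$$
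where $\delta^*(\alpha)=\min\{\alpha(k):k\in\mathfrak T,\ \|k\|=1\}$. In particular, $\mathfrak l^*$ vanishes on $\partial\mathfrak T^*$.

Hence the calibrations of [S1, Theorem 2.12], constructed for $\alpha\in(\mathfrak T^*)^\circ$, exist whenever $\mathfrak l^*(\alpha)>0$.

**Theorem D (uniform graph theorem).** If $v_1,v_2$ lie in the support of a maximal measure, then
$$\operatorname{dist}(v_1,v_2)\,\big(\operatorname{dist}(v_1,v_2)+\sigma(v_1)+\sigma(v_2)\big)\le C\operatorname{dist}(\mathrm{pr}\,v_1,\mathrm{pr}\,v_2).$$

This single inequality contains both the Hölder and the Lipschitz estimate. Convex combinations of maximal measures with the same rotation vector $h$ are maximal, so it applies to the union of their supports. By Theorem A, this union is an $e^{CS(h)}$-Lipschitz graph for every $h\in\mathfrak T^\circ$.

**Theorem E (sharpness).**

1. On one real analytic class A two-torus, the estimates in Theorem A(1) and Theorem C are sharp up to the values of $c$ and $C$.
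2. There is a smooth class A metric on $T^4$ with a maximal measure $\mu$ such that $(\mathrm{pr}|_{\operatorname{supp}\mu})^{-1}$ is not Hölder continuous with any exponent greater than $1/2$.

The main tool is Lemma 1. It shows that a causal curve of duration $T$ can be turned into one of Lorentzian length at least $c\log T$, at a bounded cost in homology.

## 2. Preliminaries

We use the following results from [S2] and [S1, Theorem 2.2, Proposition 2.9, Fact 4.3, Theorem 4.5, Proposition 4.7, Corollary 4.14].

* **(F1)** Any two points of $M$ are joined by a timelike curve of uniformly bounded Riemannian length.
* **(F2)** The cone $\mathfrak T$ is convex, contains no line, and has nonempty interior. There is $K$ such that $y\in I^+(x)$ whenever $y-x\in\mathfrak T$ and $\delta(y-x)\ge K$.
* **(F3)** The function $\mathfrak l$ is well defined, concave, positively homogeneous, upper semicontinuous, and positive on $\mathfrak T^\circ$. If $(y_n-x_n)/n\to h\in\mathfrak T^\circ$, then $d(x_n,y_n)/n\to\mathfrak l(h)$.

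In particular, $\mathfrak l$ is superadditive and nondecreasing for the order defined by $\mathfrak T$. Also $\mathfrak l(h)\le C\|h\|$, since a measure with rotation vector $h$ has mass $\langle[\omega],h\rangle$.

Every causal loop satisfies $L(\gamma)\le\mathfrak l([\gamma])$. To see this, fix $k\in\mathfrak T^\circ$, iterate the loop $n$ times, and use (F2) to append a timelike curve of class $nk+O(1)$. Then (F3) gives $L(\gamma)\le\mathfrak l([\gamma]+k)$, and we let $k\to0$.

Closing up arbitrary causal curves by (F1), we obtain $k_0\in\mathfrak T^\circ$ with
$$[\gamma]+k_0\in\mathfrak T,\qquad L(\gamma)\le\mathfrak l([\gamma]+k_0)\quad\text{for all causal }\gamma. \tag{1}$$
This remains true for larger multiples of $k_0$.

Let $\mathcal A=\{\alpha\in H^*:\alpha\ge\mathfrak l\text{ on }\mathfrak T\}$. Evaluation at $k_0$ shows that $\|\alpha\|\ge c$ on $\mathcal A$. By (F3) and convex duality,
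$$\mathfrak l(h)=\inf_{\alpha\in\mathcal A}\alpha(h)\qquad(h\in\mathfrak T). \tag{2}$$
For $h\in\mathfrak T^\circ$ the infimum is attained at some $\alpha_h$. This functional is nonnegative on the ball of radius $\delta(h)$ about $h$. Therefore, for $h,h'\in\mathfrak T^\circ$,
$$c\le\|\alpha_h\|\le S(h),\qquad \mathfrak l(h')-\mathfrak l(h)\le S(h)\|h'-h\|. \tag{3}$$

For $\alpha\in\mathcal A$, define the *defect* of a causal curve by
$$\Delta_\alpha(\gamma)=\alpha([\gamma])-L(\gamma).$$
It is additive under concatenation, and (1) gives
$$\Delta_\alpha(\gamma)\ge-C\|\alpha\|. \tag{4}$$

We use a potential in the manner of Mañé and Fathi:
$$u_\alpha(y)=\inf\{\alpha(y-x)-d(x,y):x\in I^-(y)\}.$$
This function is invariant under deck transformations, so it descends to $M$. It is upper semicontinuous, because $d$ is continuous and the chronological relation is open. It satisfies $-C\|\alpha\|\le u_\alpha\le0$. For a causal curve from $p$ to $q$, the reverse triangle inequality gives
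$$E_\alpha(\gamma):=\Delta_\alpha(\gamma)+u_\alpha(p)-u_\alpha(q)\ge0 .$$
For every invariant measure $\mu$ and every $T>0$, invariance gives
$$\int E_\alpha(\gamma_v|_{[-T,T]})\,d\mu(v)=2T\big(\alpha(\rho(\mu))-\mathfrak L(\mu)\big). \tag{5}$$

## 3. A logarithmic gain in length

Making an imprisoned null geodesic timelike by pushing it along a timelike vector field is a classical idea [HE, Lemma 8.5.5]; see also [Mi1, Kr]. We choose the push by a Riccati equation and estimate the length it produces.

**Lemma 1.** Let $\gamma:I\to M$ be a smooth causal curve on a compact interval, with $\omega(\dot\gamma)=1$. There is a piecewise smooth timelike curve $\eta$ with $\|[\eta]-[\gamma]\|\le C$ and
$$L(\eta)\ge c\log(1+|I|). \tag{6}$$
If $\gamma$ is a timelike pregeodesic and $t_0\in I$, one can instead arrange
$$L(\eta)\ge c\log\Big(1+\frac{L(\gamma)}{\sigma(\dot\gamma(t_0))}\Big). \tag{7}$$

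*Proof.* Fix a smooth timelike vector field $X$ with flow $\varphi_s$. On the compact set $\mathcal P$ put
$$a(v)=-2g(v,X),\qquad \kappa(v)=\frac{(\mathcal L_Xg)(v,v)}{a(v)} .$$
Then $a\ge a_0>0$ and $|\kappa|\le\Lambda$ for some $\Lambda\ge1$. Since $-g(v,v)\ge0$, Taylor's formula gives a constant $C_0$ with
$$-(\varphi_s^*g)(v+s'X,v+s'X)\ge a(v)\big(s'-\kappa(v)s\big)-C_0(s^2+s'^2) \tag{8}$$
for all $v\in\mathcal P$ and $|s|,|s'|\le1$.

Evaluate $a$, $\kappa$ and $\sigma$ along $\dot\gamma$. Given $t_0\in I$, define
$$w(t)=\exp\int_{t_0}^t\kappa,\qquad z(t)=\frac{w(t)}{1+\big|\int_{t_0}^t w\big|}.$$
On $I_\pm=\{t\in I:\pm(t-t_0)\ge0\}$ we have
$$\dot z=\kappa z\mp z^2,\qquad z(t_0)=1 .$$
As $t$ moves away from $t_0$, the function $z$ decreases whenever $z>\Lambda$. Hence $0<z\le\Lambda$ and $|\dot z|\le2\Lambda z$.

Fix $\epsilon>0$ with $2\Lambda^2\epsilon\le1$ and $10C_0\Lambda^2\epsilon\le a_0$. On $I_\pm$ put
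$$f=\mp\epsilon z,\qquad \eta_\pm(t)=\varphi_{f(t)}(\gamma(t)).$$
Then $\dot\eta_\pm=D\varphi_f(\dot\gamma+\dot fX)$ and $\dot f-\kappa f=\epsilon z^2$. By (8),
$$-g(\dot\eta_\pm,\dot\eta_\pm)\ge(a_0\epsilon-5C_0\Lambda^2\epsilon^2)z^2\ge\tfrac12a_0\epsilon z^2>0 .$$
This also holds for every smaller $\epsilon$, so $\eta_\pm$ is future-pointing by continuity. Moreover,
$$L(\eta_\pm)\ge c\int_{I_\pm}z=c\log\Big(1+\int_{I_\pm}w\Big).$$

The homotopy from $\gamma|_{I_\pm}$ to $\eta_\pm$ moves the endpoints along paths of bounded length. Thus $\|[\eta_\pm]-[\gamma|_{I_\pm}]\|\le C$. Join the end of $\eta_-$ to the start of $\eta_+$ by (F1). The resulting curve $\eta$ satisfies
$$\|[\eta]-[\gamma]\|\le C,\qquad L(\eta)\ge c\log\Big(1+\int_Iw\Big).$$

To obtain (6), choose $t_0$ where a primitive of $\kappa$ is minimal. Then $w\ge1$.

For (7), note that $\dot\gamma/\sigma$ is parallel along $\gamma$. Hence
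$$\frac{d}{dt}\frac a\sigma=-\frac2\sigma\,g(\dot\gamma,\nabla_{\dot\gamma}X)=-\kappa\frac a\sigma .$$
So $w$ is a constant multiple of $\sigma/a$, and $\int_Iw\ge cL(\gamma)/\sigma(\dot\gamma(t_0))$. Finally use $\log(1+cs)\ge c\log(1+s)$ for $0<c\le1$. ∎

**Proposition 2.** Let $\alpha\in\mathcal A$, and let $\gamma:I\to M$ be a compact causal pregeodesic arc. Then
$$c\log(1+|I|)\le\alpha([\gamma])+C\|\alpha\|. \tag{9}$$
If $L(\gamma)\ge1$, then for every $t_0\in I$,
$$c\log\frac1{\sigma(\dot\gamma(t_0))}\le\Delta_\alpha(\gamma)+C\|\alpha\|. \tag{10}$$

*Proof.* By (4), the curves from Lemma 1 satisfy $L(\eta)\le\alpha([\gamma])+C\|\alpha\|$. Together with (6), this gives (9).

For (10), apply (7) to a subarc $\gamma'$ of Lorentzian length $1$ whose domain contains $t_0$. This gives
$$c\log\frac1{\sigma(\dot\gamma(t_0))}\le1+\Delta_\alpha(\gamma')+C\|\alpha\|.$$
Applying (4) to the two complementary arcs gives $\Delta_\alpha(\gamma')\le\Delta_\alpha(\gamma)+C\|\alpha\|$. The term $1$ is absorbed because $\|\alpha\|\ge c$. ∎

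## 4. Proofs of Theorems A, B and C

**Proof of Theorem A.** Let $\mu$ be maximal with $\rho(\mu)=h\in\mathfrak T^\circ$, and put $\alpha=\alpha_h$. For each $T$, (5) shows that $E_\alpha(\gamma_v|_{[-T,T]})=0$ for $\mu$-almost every $v$. Since $|u_\alpha|\le C\|\alpha\|$, we get
$$\Delta_\alpha(\gamma_v|_{[-T,T]})\le C\|\alpha\|$$
almost everywhere. The left side is continuous in $v$, so this holds for all $v\in\operatorname{supp}\mu$.

For such $v$, (9) now forces $L(\gamma_v|_{[-T,T]})\to\infty$ as $T\to\infty$. Thus (10) applies for large $T$ and gives $\log(1/\sigma(v))\le C\|\alpha\|\le CS(h)$. This proves part 1.

Every invariant measure $\nu$ satisfies $\alpha(\rho(\nu))\ge\mathfrak l(\rho(\nu))\ge\mathfrak L(\nu)$. Equality holds for $\mu$, hence for almost every ergodic component of $\mu$. Almost every component is therefore maximal. Almost every component is also supported in $\operatorname{supp}\mu$, hence uniformly timelike.

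In finite dimensions, a barycentre lies in the convex hull of every set of full measure. So there are finitely many such components $\nu_i$ and numbers $\lambda_i\ge0$ with
$$(h,\mathfrak l(h))=\sum_i\lambda_i\big(\rho(\nu_i),\mathfrak L(\nu_i)\big). \tag{11}$$
As $h$ ranges over the open set $\mathfrak T^\circ$, the resulting rotation vectors span $H$. This proves part 2.

Suppose there are only finitely many such measures $\nu_i$ in all. The cone generated by $(0,-1)$ and the vectors $(\rho(\nu_i),\mathfrak L(\nu_i))$ is then closed. It lies in the hypograph of $\mathfrak l$, and by (11) it contains the dense part lying over $\mathfrak T^\circ$. So it equals the hypograph. Since all $\mathfrak L(\nu_i)>0$, part 3 follows. ∎

**Proof of Theorem B.** *Part 1.* The upper bound is (1). For the lower bound we encode length as an extra dimension, as in the "product trick" of [Mi2]. The spacetime $(M\times\mathbb R/\mathbb Z,\ g+ds^2)$ is of class A, since $\omega$ remains positive on causal vectors. Let $\mathfrak T'$ be its stable time cone.

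Suppose $k\in\mathfrak T^\circ$ and $|s|<\mathfrak l(k)$. Choose integer classes $(k_n,s_n)$ with $(k_n,s_n)/n\to(k,s)$. By (F3), for large $n$ there is a timelike loop in $M$ of class $k_n$ and length greater than $|s_n|$. Let the extra coordinate change by $s_n$, proportionally to proper time. This gives a timelike loop of class $(k_n,s_n)$. Taking closures,
$$\mathfrak T'\supset\{(k,s):k\in\mathfrak T,\ |s|\le\mathfrak l(k)\}.$$

In particular, $(k_0,0)$ is interior to $\mathfrak T'$. Enlarge $k_0$ so that the distance from $(k_0,0)$ to $\partial\mathfrak T'$ exceeds the constant of (F2) for the product. If $h-k_0\in\mathfrak T$, the same is then true of
$$\big(h,\mathfrak l(h-k_0)\big)=\big(h-k_0,\mathfrak l(h-k_0)\big)+(k_0,0).$$
Hence a timelike curve in $\overline M\times\mathbb R$ joins $(x,0)$ to $(y,\mathfrak l(h-k_0))$. Its projection to $\overline M$ has length at least $\mathfrak l(h-k_0)$.

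*Part 2.* Let $\delta(h)\ge\max(K,2\|k_0\|)$. By (3), $\mathfrak l(h-k_0)\le\frac32\mathfrak l(h)$, so $S(h-k_0)\le3S(h)$. Part 1 and (3) now give $|d(x,y)-\mathfrak l(h)|\le CS(h)$.

If $\delta(h)$ is large enough, a maximizer $\gamma$ from $x$ to $y$ satisfies
$$L(\gamma)\ge\mathfrak l(h-k_0)\ge c\,\delta(h-k_0)\ge1.$$
Its defect is $\Delta_{\alpha_h}(\gamma)=\mathfrak l(h)-d(x,y)\le CS(h)$. The bound on $\sigma$ follows from (10).

*Part 3.* On the set in question, $S(h)\le C/\varepsilon$. All maximizers have parameter length at least $2$ and satisfy $\sigma\ge\sigma_0:=e^{-C/\varepsilon}$. Take two pairs $(x,y)$ and $(x',y')$ in this set, at distance $r$.

Suppose $r\le c\sigma_0^2$ with $c$ small. Deform a maximizer from $x$ to $y$ on its first and last unit intervals, by $O(r)$ in $C^1$, so that it joins $x'$ to $y'$. This changes $g(\dot\gamma,\dot\gamma)$ by $O(r)$. The curve stays timelike, and its length changes by $O(r/\sigma_0)$. By symmetry, $|d(x,y)-d(x',y')|\le Cr/\sigma_0$.

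If $r\ge c\sigma_0^2$, then part 2 and (3) give
$$|d(x,y)-d(x',y')|\le C\varepsilon^{-1}(1+r)\le C\varepsilon^{-1}\sigma_0^{-2}\,r .$$
Both bounds have the required form. ∎

**Proof of Theorem C.** Let $R$ be the covering radius of the integer lattice in $H$. By homogeneity, assume $\delta(h)=K+2R$. Choose an integer class $k$ with $\|k-h\|\le R$. By (F2) there is a maximizer $\gamma:I\to\overline M$ of class $k$, and $|I|\ge c\|k\|\ge c\|h\|/2$. Applying (9) with $\alpha_h$ gives
$$c\log(1+c\|h\|)\le\mathfrak l(h)+CS(h)\le C\,\mathfrak l(h).$$
This is the first inequality.

For the second, choose a unit vector $k\in\mathfrak T$ with $\alpha(k)=\delta^*(\alpha)$. For $0<t\le1$ put $h_t=k+tk_0$. Then $\delta(h_t)\ge ct$, and $\|h_t\|\ge c$ because $\mathfrak T$ contains no line. The function $s\mapsto s\log(1+c/s)$ is increasing, so the first inequality gives $\mathfrak l(h_t)\ge ct\log(1+1/t)$. Hence
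$$\mathfrak l^*(\alpha)\le\frac{\alpha(h_t)}{\mathfrak l(h_t)}\le\frac{\delta^*(\alpha)+Ct}{ct\log(1+1/t)} .$$
Take $t=\delta^*(\alpha)$ if this is positive. For $\alpha\in\partial\mathfrak T^*$ we have $\delta^*(\alpha)=0$, and we let $t\to0$. ∎

## 5. The graph theorem

We follow Mather's strategy of exchanging the ends of two nearly crossing arcs [Ma]. The new point is a crossing lemma that is uniform up to the light cone. For $v_1,v_2\in\mathcal P$ write
$$\sigma_i=\sigma(v_i),\quad\theta=\operatorname{dist}(v_1,v_2),\quad r=\operatorname{dist}(\mathrm{pr}\,v_1,\mathrm{pr}\,v_2),\quad m=\theta(\theta+\sigma_1+\sigma_2).$$

**Lemma 3.** There is $\epsilon>0$ with the following property. Suppose $r<\epsilon^3m$, and put $\gamma_i=\gamma_{v_i}|_{[-\epsilon,\epsilon]}$. Let $\eta_{ij}$ be the short geodesic from $\gamma_i(-\epsilon)$ to $\gamma_j(\epsilon)$. Then $\eta_{12}$ and $\eta_{21}$ are timelike, and
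$$L(\eta_{12})+L(\eta_{21})>L(\gamma_1)+L(\gamma_2).$$

*Proof.* All constants in this proof are independent of the small number $\epsilon$. Since $r=O(\epsilon^3\theta)$, we may work in one of finitely many convex normal neighbourhoods, with coordinates in which $\omega=dx^0$. The coordinate difference $\xi=v_2-v_1$ has size comparable to $\theta$. It lies in the spacelike hyperplane $\ker dx^0$, so $g(\xi,\xi)\ge c\theta^2$.

The function $\Omega(p,q)=-g(\exp_p^{-1}q,\exp_p^{-1}q)$ is smooth near the diagonal. Put $\Omega_{ij}=\Omega(\gamma_i(-\epsilon),\gamma_j(\epsilon))$ and
$$\Sigma=\Omega_{11}+\Omega_{22},\quad G=\Omega_{12}+\Omega_{21}-\Sigma,\quad D_0=\Omega_{11}-\Omega_{22},\quad D=\Omega_{12}-\Omega_{21}.$$
We show that the exchange increases both the sum and the product of the squared lengths.

Write $\gamma_v(\pm\epsilon)=\exp(\pm s^\pm(v)v)$ and $s_i^\pm=s^\pm(v_i)$. As functions of $v$, we have $s^\pm=\epsilon+O(\epsilon^2)$ in $C^1$. Since $\Omega_{ii}=(s_i^-+s_i^+)^2\sigma_i^2$,
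$$\Sigma\ge\epsilon^2(\sigma_1^2+\sigma_2^2),\qquad \epsilon^2|\sigma_1^2-\sigma_2^2|\le|D_0|+C\epsilon^3m. \tag{12}$$

*The sum.* We have $\gamma_2(\pm\epsilon)-\gamma_1(\pm\epsilon)=\pm\epsilon\xi+O(\epsilon^2\theta)$. In the region concerned, the mixed derivative satisfies $\partial_p\partial_q\Omega=2g+O(\epsilon)$. Integrate it over the two coordinate segments joining the initial points and the final points. This gives
$$G=2\epsilon^2g(\xi,\xi)+O(\epsilon^3\theta^2)\ge c\epsilon^2\theta^2. \tag{13}$$

*The product.* For bounded vectors $v,v'$ in the same tangent space,
$$\Omega(\exp(-sv),\exp(tv'))=-g(sv+tv',sv+tv')+O(s^2t^2|v-v'|^2).$$
Indeed, the difference of the two main terms is smooth. By the Gauss lemma, it vanishes together with its first derivatives on each of $\{s=0\}$, $\{t=0\}$ and $\{v=v'\}$. Taylor's formula gives the stated error.

If $r=0$, we obtain, with $k=(s^-)^2-(s^+)^2$,
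$$D=k(v_1)\sigma_1^2-k(v_2)\sigma_2^2-2(s_1^-s_2^+-s_2^-s_1^+)\,g(v_1,v_2)+O(\epsilon^4\theta^2).$$
Here $k=O(\epsilon^3)$ in $C^1$, and $s_1^-s_2^+-s_2^-s_1^+=O(\epsilon^3\theta)$. Also $-2g(v_1,v_2)=\sigma_1^2+\sigma_2^2+g(\xi,\xi)$. Thus
$$|D|\le C\epsilon^3\big(|\sigma_1^2-\sigma_2^2|+\theta(\theta+\sigma_1^2+\sigma_2^2)\big).$$

For general $r$, replace $v_2$ by a vector of $\mathcal P$ based at $\mathrm{pr}\,v_1$ and at distance $O(r)$ from $v_2$. This changes $D$, $\sigma_2^2$ and $\theta$ by $O(r)=O(\epsilon^3m)$. Using (12), we conclude in all cases that
$$|D|\le C\epsilon|D_0|+C\epsilon^3m .$$
For small $\epsilon$ this gives $D^2\le D_0^2+C\epsilon^6m^2$. On the other hand, (12) and (13) give $G(G+2\Sigma)\ge c\epsilon^4m^2$. Since $m>0$, for small $\epsilon$ we get
$$4\Omega_{12}\Omega_{21}=(\Sigma+G)^2-D^2>\Sigma^2-D_0^2=4\Omega_{11}\Omega_{22}\ge0 .$$

Together with $G>0$, this shows that $\Omega_{12},\Omega_{21}>0$ and
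$$\sqrt{\Omega_{12}}+\sqrt{\Omega_{21}}>\sqrt{\Omega_{11}}+\sqrt{\Omega_{22}}.$$
Both new geodesics are future-pointing, since $x^0$ increases along them by $2\epsilon+O(r)>0$. ∎

**Proof of Theorem D.** Let $\mu$ be maximal with rotation vector $h$. Suppose $v_1,v_2\in\operatorname{supp}\mu$ satisfy $r<\epsilon^3m$. By continuity, there are disjoint neighbourhoods $U_1,U_2$ of $v_1,v_2$ on whose product Lemma 3 gains length at least some $\lambda>0$.

The exchange preserves the initial points, the final points, and the sum of the classes. As $E_\alpha\ge0$ on the two new arcs, every $\alpha\in\mathcal A$ satisfies
$$E_\alpha(\gamma_v|_{[-\epsilon,\epsilon]})+E_\alpha(\gamma_{v'}|_{[-\epsilon,\epsilon]})\ge\lambda\qquad(v\in U_1,\ v'\in U_2).$$
So the integrand in (5), with $T=\epsilon$, is at least $\lambda/2$ on all of $U_1$ or on all of $U_2$. Therefore
$$2\epsilon\big(\alpha(h)-\mathfrak l(h)\big)\ge\tfrac\lambda2\min\big(\mu(U_1),\mu(U_2)\big)>0 .$$
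The right side is independent of $\alpha$, which contradicts (2). Hence $m\le\epsilon^{-3}r$. ∎

## 6. Sharpness

We use the following construction twice. Let $Y$ be a causal vector field tangent to a closed submanifold, with pregeodesic orbits, and preserving a finite measure $\mathfrak m$. Push $\omega(Y)\mathfrak m$ forward by $Y/\omega(Y)$. The result is an invariant measure $\mu$ on $\mathcal P$ with $\mathfrak L(\mu)=\int|Y|_g\,d\mathfrak m$ and $\int\beta\,d\mu=\int\beta(Y)\,d\mathfrak m$ for all one-forms $\beta$.

### 6.1 Proof of Theorem E(1)

On $\mathbb R^2/\mathbb Z^2$ let
$$g=-dy\,(dx-V\,dy),\qquad V=\sin^2(\pi x),$$
with future cone $\{\dot y\ge0,\ \dot x\ge V\dot y\}$. The field $2\partial_x+\partial_y$ is timelike with closed orbits, and $\omega=dx+dy$ is positive on causal vectors. So $g$ is of class A. The cone $\mathfrak T$ is the closed first quadrant. We use the Euclidean norm.

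For small $\varepsilon>0$ put
$$R=\sqrt{\varepsilon^2+V},\qquad p=\frac1{2(\varepsilon+R)},\qquad \beta=p\,dx+\varepsilon\,dy .$$
The form $\beta$ is closed, and $pV+\varepsilon=1/(4p)$. For causal $v$,
$$\beta(v)=p(\dot x-V\dot y)+\frac{\dot y}{4p}\ge|v|_g ,$$
with equality for the unit timelike field $Y=2R\,\partial_x+2p\,\partial_y$. Hence the orbits of $Y$ are maximizers. The $Y$-invariant measure $dx\,dy/(2R)$ gives a maximal measure with
$$h=\Big(1,\int_0^1\frac pR\,dx\Big),\qquad \mathfrak l(h)=\int_0^1\frac{dx}{2R}.$$

As $\varepsilon\to0$, we have $\|h\|\asymp1/\varepsilon$, $\delta(h)=1$, and $S(h)=\mathfrak l(h)\asymp\log(1/\varepsilon)$. So the first estimate of Theorem C is sharp.

Over $x=0$, the support contains vectors with $\sigma=1/\omega(Y)\le2\varepsilon\le e^{-cS(h)}$. So Theorem A(1) is sharp.

Finally, $\mathfrak l^*([\beta])=1$, $\|[\beta]\|\asymp\log(1/\varepsilon)$ and $\delta^*([\beta])=\varepsilon$. Normalizing $[\beta]$ shows that the second estimate of Theorem C is sharp. ∎

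### 6.2 Proof of Theorem E(2)

We construct pairs of null orbits passing at distance $\theta^2\log^2\theta$ with directions differing by at least $c\theta$, for a sequence $\theta\to0$. The orbits model two pendulums, one rotating just above its separatrix while the other is at rest.

**Step 1: a criterion for maximality.** Let $\mathbb S=\mathbb R/10\mathbb Z$, represented by $[-5,5]$. On $M=\mathbb S^4$, with coordinates $(t,x_1,x_2,u)$, consider the Eisenhart-type metric
$$g=|dx|^2-2\,dt\,(du+A\cdot dx)+U\,dt^2,$$
where $A(x,u)\in\mathbb R^2$ and $U(x,u)\in\mathbb R$ are smooth.

For a large integer $N$, the field $\partial_t+N\partial_u$ is timelike with closed orbits, and it fixes the time orientation. The causal vectors are the positive multiples of $\partial_u$ and of the vectors $(1,\dot x,\dot u)$ with
$$\dot u\ge\tfrac12|\dot x|^2-A\cdot\dot x+\tfrac12U .$$
Thus $\omega=du+N\,dt$ is positive on causal vectors for large $N$, and $g$ is of class A.

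Call $f\in C^1(\mathbb S^2)$ a *barrier* if $P=\nabla f+A$ satisfies $|P|^2\le U$ on the graph $u=f(x)$. At points of that graph, a causal vector $(1,\dot x,\dot u)$ satisfies
$$\dot u-\nabla f\cdot\dot x\ge\tfrac12|\dot x-P|^2+\tfrac12(U-|P|^2)\ge0,$$
and the first inequality is strict for timelike vectors.

Suppose we have barriers $f_s$, $s\in\mathbb R$, that are jointly $C^1$ in $(s,x)$, with $\partial_sf_s>0$ and $f_{s+10}=f_s+10$. Define $\tau$ by $u=f_\tau(x)$. Then $\tau-u\in C^1(M)$. The form $d\tau$ is nonnegative on causal vectors and positive on timelike ones. This has two consequences.

* **(a)** An invariant measure with $\int du\,d\nu=0$ has $\int d\tau\,d\nu=0$, and hence $\mathfrak L(\nu)=0$. The hypothesis depends only on $\rho(\nu)$, so every such measure is maximal.
* **(b)** A smooth causal curve on which $d\tau$ vanishes is a null pregeodesic. Otherwise an arc of it could be deformed, with fixed endpoints, into a timelike curve [ON, Proposition 10.46], along which $\int d\tau>0$.

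**Step 2: the model.** Fix the following functions on $\mathbb S$.

* A function $r\ge0$, smooth away from $0$, with $r(x)=|x|$ for $|x|\le3$ and $r=0$ on $B=\{|x|\ge4\}$. Note that $r^2$ is smooth.
* A smooth $\beta\ge0$, supported in the interior of $B$, with $\int\beta=1$.
* Smooth $\chi,\chi_0$ with values in $[0,1]$. The function $\chi$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The function $\chi_0$ equals $1$ on $[-2,2]$ and is supported in $[-3,3]$.

Let $\bar r$ be the mean of $r$, and put
$$\psi(x)=\int_0^x(r-\bar r),\qquad Z(x_1,x_2)=\sin^2\frac{\pi x_1}{10}\,\sin^2\frac{\pi x_2}{10}\ge c\,x_1^2x_2^2 .$$
For small $\theta>0$ define
$$q=\sqrt{r^2+\theta^2\chi_0+\theta^4},\qquad\lambda=\int_{\mathbb S}(q-r),\qquad\phi(x)=\int_0^x(q-r-\lambda\beta).$$
The function $q$ is smooth and positive. We have $0\le q-r\le\min(2\theta,2\theta^2/|x|)$ for $|x|\le3$, and $0\le q-r\le\theta^2$ elsewhere. Hence
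$$\lambda\le C\theta^2|\log\theta|,\qquad|\phi|\le\lambda,\qquad|\phi'|\le C\theta. \tag{14}$$
Both $\psi$ and $\phi$ are periodic and $C^1$. Moreover $\phi\to0$ in $C^\infty(B)$ as $\theta\to0$.

With a constant $K_1$ to be fixed, set
$$A_\theta=\big(\bar r+\lambda\beta(x_1),\ \bar r+\lambda\beta(x_2)\big),$$
$$U_\theta=r(x_1)^2+r(x_2)^2+K_1Z+\theta^2\chi_0(x_1)\chi_0(x_2)+\theta^4 .$$
As $\theta\to0$ these converge smoothly to the functions $A_0,U_0$ obtained by setting $\theta=\lambda=0$. Put
$$F_0=\psi(x_1)+\psi(x_2),\qquad F_1=F_0+\phi(x_1)\chi(x_2),\qquad F_2=F_0+\chi(x_1)\phi(x_2),$$
and $P_i=\nabla F_i+A_\theta$ for $i=1,2$. Clearly $|\nabla F_0+A_0|^2\le U_0$.

We claim that for $K_1$ large, independently of $\theta$,
$$|P_1|^2\le U_\theta-Z+\lambda^2\beta(x_2)^2,\qquad|P_2|^2\le U_\theta-Z+\lambda^2\beta(x_1)^2. \tag{15}$$
By symmetry it suffices to treat $P_1$. Its components are
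$$\chi(x_2)\,q(x_1)+(1-\chi(x_2))(r+\lambda\beta)(x_1)\quad\text{and}\quad(r+\lambda\beta)(x_2)+\phi(x_1)\chi'(x_2).$$
Using convexity of the square, $r\beta=0$ and (14), we find
$$\begin{aligned}|P_1|^2\le{}& r(x_1)^2+r(x_2)^2+\theta^2\chi_0(x_1)\chi(x_2)+\theta^4+\lambda^2\beta(x_2)^2\\&+(1-\chi(x_2))\lambda^2\beta(x_1)^2+C\theta|x_1|\,|\chi'(x_2)| .\end{aligned}$$
The first term on the second line is at most $CZ$. The last term vanishes unless $1\le|x_2|\le2$, and there $\chi_0(x_2)=1$ and $x_1^2\le CZ$.

* If $|x_1|\ge2$, the last term is at most $CZ$.
* If $|x_1|\le2$, use $\chi'^2\le C(1-\chi)$, which holds because $1-\chi$ is nonnegative and smooth. The last term is then at most $\theta^2(1-\chi(x_2))+CZ$.

In all cases it is at most $\theta^2\chi_0(x_1)(\chi_0-\chi)(x_2)+CZ$. This proves (15). We also record that
$$P_1=(q(x_1),0),\qquad U_\theta=q(x_1)^2\qquad\text{on }\{x_2=0\}, \tag{16}$$
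and symmetrically for $P_2$ on $\{x_1=0\}$.

**Step 3: inserting the model in thin layers.** Choose infinitely many disjoint closed intervals in $(0,1)$, indexed by $n\ge1$. We modify $(A_0,U_0)$ in each layer where $u-F_0(x)$ lies in one of these intervals. Within a layer, we regard $u$ as a real coordinate.

Write the $n$th interval as $[s_1-5w,s_1+5w]$, and put $y=(u-F_0-s_1)/w$. Choose smooth functions $\zeta,\Pi$ of $(x,u)$, with values in $[0,1]$, such that:

* $\zeta=1$ on $\{|y|\le2\}$, and $\zeta$ is supported in $\{|y|<3\}$;
* $\Pi=1$ on $\{1\le|y|\le4\}$, and $\Pi$ is supported in $\{1/2<|y|<5\}$.

Put $\eta=\theta^2\log^2\theta$ and $s_2=s_1+\eta$. By (14), $\lambda/\eta\to0$ as $\theta\to0$. Define
$$Q_1=\beta(x_1)^2\big(u-s_1-F_1(x_1,0)\big)^2,\qquad Q_2=\beta(x_2)^2\big(u-s_2-F_2(0,x_2)\big)^2 .$$
These functions are smooth and remain bounded in $C^\infty$ on the layer as $\theta\to0$. In the layer, set
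$$A=A_0+\zeta(A_\theta-A_0),\qquad U=U_0+\zeta\big(U_\theta-U_0+\epsilon Q_1+\epsilon Q_2\big)+\epsilon\Pi .$$

First choose $\epsilon=\epsilon_n$ small, and then $\theta=\theta_n<1/n$ small. We require $\eta+\lambda<w/2$, and that the modification have $C^n$ norm at most $2^{-n}$. Step 4 imposes finitely many further smallness conditions, in the same order. The sum of all modifications converges in $C^\infty$, so $g$ is smooth. Note that $U\ge U_0$.

**Step 4: the barriers.** For $s$ outside the chosen intervals (mod $10$), put $f_s=s+F_0$. On the $n$th interval choose a smooth partition of unity $m_0,m_1,m_2$, with $|m_i'|\le C/\eta$, such that:

* $m_0=0$ for $|s-s_1|\le3w/2$, and $m_0=1$ for $|s-s_1|\ge3w$;
* $m_1=0$ for $s\ge s_2-\eta/3$, and $m_2=0$ for $s\le s_1+\eta/3$.

There put
$$f_s=s+m_0(s)F_0+m_1(s)F_1+m_2(s)F_2,$$
and extend by $f_{s+10}=f_s+10$.

The difference $f_s-s-F_0$ is bounded by $\lambda$. Its $x$-derivatives are $O(\theta)$ and its $s$-derivative is $O(\lambda/\eta)$. We may therefore make its $C^1$ norm at most $2^{-n}$. The whole family is then $C^1$, with $\partial_sf_s\ge1/2$. We check the barrier inequality in three cases.

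*Case 1: $|s-s_1|\ge3w$ for every layer.* On the graph, $A=A_0$ and $f_s=s+F_0$. Hence $|P|^2\le U_0\le U$.

*Case 2: $3w/2\le|s-s_1|\le3w$.* On the graph, $\Pi=1$. Hence $|P|^2\le U_0+C\theta\le U_0+\epsilon\le U$ for small $\theta$.

*Case 3: $|s-s_1|\le3w/2$.* On the graph, $\zeta=1$ and $P=m_1P_1+m_2P_2$. By (15) and convexity,
$$|P|^2\le U_\theta-Z+\lambda^2\big(m_2\beta(x_1)^2+m_1\beta(x_2)^2\big). \tag{17}$$
Suppose $m_2(s)>0$. Then $s-s_1\ge\eta/3$, and
$$f_s(x)-s_1-F_1(x_1,0)=(s-s_1)+O(\lambda)+\psi(x_2).$$
For small $\theta$, the square of this expression is at least $\eta^2/32-\psi(x_2)^2$. Also $\beta(x_1)^2\psi(x_2)^2\le CZ$. Choose $\epsilon\le1/(2C)$, and then $\theta$ so small that $\epsilon\eta^2/32\ge\lambda^2$. On the graph we obtain
$$\epsilon Q_1\ge m_2\lambda^2\beta(x_1)^2-Z/2 .$$
This is trivially true when $m_2(s)=0$. Symmetrically, $\epsilon Q_2\ge m_1\lambda^2\beta(x_2)^2-Z/2$. Now (17) gives
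$$|P|^2\le U_\theta+\epsilon Q_1+\epsilon Q_2\le U.$$

Thus every $f_s$ is a barrier, and (a) and (b) hold.

**Step 5: the measure.** In the $n$th layer consider the smooth two-torus
$$N_1=\{x_2=0,\ u=s_1+F_1(x_1,0)\}.$$
On it, $\tau=s_1$, $\zeta=1$ and $\Pi=Q_1=Q_2=0$. By (16), the tangent vector field
$$Y_1=\partial_t+q(x_1)\big(\partial_{x_1}+\partial_1F_1(x_1,0)\,\partial_u\big)$$
is null. By (b), its orbits are pregeodesics. It preserves $dt\,dx_1/q(x_1)$. We obtain an invariant probability measure $\nu_1^n$ whose support consists of all the normalized vectors $Y_1/\omega(Y_1)$. Since $du$ is exact on $N_1$, we have $\int du\,d\nu_1^n=0$.

The torus $N_2=\{x_1=0,\ u=s_2+F_2(0,x_2)\}$ gives a measure $\nu_2^n$ in the same way. By (a),
$$\mu=\sum_n2^{-n}(\nu_1^n+\nu_2^n)$$
is maximal.

Its support contains vectors $v_n$ and $v_n'$ based at $(0,0,0,s_1)$ and $(0,0,0,s_2)$. Their spatial velocities $dx/dt$ are $(q(0),0)$ and $(0,q(0))$, and $q(0)\ge\theta_n$. Therefore
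$$\operatorname{dist}(v_n,v_n')\ge c\,\theta_n,\qquad\operatorname{dist}(\mathrm{pr}\,v_n,\mathrm{pr}\,v_n')\le C\,\theta_n^2\log^2\theta_n .$$
Since $\theta_n\to0$, no Hölder estimate with exponent greater than $1/2$ can hold. ∎
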